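\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\co}{\operatorname{co}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title[Weak approximate fixed points]{On weak approximate fixed points and $\ell_1$-sequences: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a metrizable locally convex space and $C$ a nonempty bounded closed convex subset of $X$. Barroso, Kalenda and Lin proved that all nonempty closed convex subsets of $C$ have the weak approximate fixed point property exactly when $C$ contains no $\ell_1$-sequence. Their proof rests on Rosenthal's $\ell_1$-theorem, the Bourgain--Fremlin--Talagrand theorem and the Lin--Sternfeld theorem. We give a short proof which uses none of the three. One implication comes from an explicit formula, the other from Brouwer's theorem and one lemma on ultrafilters. We also show that an $\ell_1$-sequence in $C$ destroys the property for $C$ itself.
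\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a bounded closed convex set in a real Hausdorff topological vector space (HTVS) $X$ with dual $X^*$, and let $f\colon C\to C$ be continuous. Without compactness $f$ may have no fixed point, and one asks instead for a sequence along which $x-f(x)$ tends to zero. In the norm topology this is too much to ask. Sharpening a theorem of Klee \cite{Klee}, Lin and Sternfeld \cite{LS} showed that a convex subset of a normed space which is not totally bounded always has a Lipschitz self-map with $\inf_x\|x-f(x)\|>0$. This leads to the following notion, studied by Barroso \cite{Barroso}.

\begin{definition}
The set $C$ has the weak approximate fixed point property (weak-AFPP) if each continuous $f\colon C\to C$ admits points $x_n\in C$ with $x_n-f(x_n)\to0$ weakly. The space $X$ has the weak-AFPP if all its nonempty bounded closed convex subsets do.
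\end{definition}

Barroso and Lin \cite{BL} established the weak-AFPP for Asplund spaces, and Kalenda \cite{Kalenda} showed that a Banach space has it if and only if it does not contain $\ell_1$. Barroso, Kalenda and Lin \cite[Theorem 3.3]{BKL} then obtained the corresponding characterization for convex subsets of metrizable locally convex spaces (LCS), which is Theorem~\ref{main} below. Criteria for the absence of $\ell_1$ in a wider class of LCS were given later by Ruess \cite{Ruess}.

The proofs in \cite{Kalenda,BKL} follow the same plan. Brouwer's theorem puts $0$ in the weak closure of $\{x-f(x):x\in C\}$. After a reduction to the separable case, Rosenthal's $\ell_1$-theorem \cite{Rosenthal} makes $C-C$ a relatively countably compact set of Baire-one functions on a Polish space. The theorem of Bourgain, Fremlin and Talagrand \cite[Theorem 3F]{BFT} then provides the sequence. The opposite implication is deduced from \cite{LS}.

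Our purpose is to prove the theorem without these three results. We take an ultrafilter along which $x-f(x)$ tends weakly to zero, and show that countably many of its members already force the convergence. If they did not, certain ``large'' sets of functionals could be split in two again and again, and the splitting vectors would form an $\ell_1$-sequence. No Ramsey theory, transfinite induction, Baire category or Baire-one functions are involved. Besides Brouwer's theorem and the existence of ultrafilters, we need only the Hahn--Banach theorem, the Alaoglu--Bourbaki theorem, and Schur's theorem that weakly null sequences in $\ell_1$ are norm null.

Several ingredients are borrowed. The \emph{statement} of our ultrafilter lemma is a form of Pol's theorem that separable Rosenthal compacta are bisequential \cite{Pol}. Independent sequences and their $\ell_1$-estimate are due to Rosenthal \cite{Rosenthal}. Building them by splitting finitely many sets at once goes back to \cite{OR,BFT}, and discarding countably many small pieces is the Cantor--Bendixson device. See Simon \cite{Simon} for related arguments, including a short model-theoretic proof of sequential approximation for NIP formulas, and Gasparis \cite{Gasparis} for references to other proofs of Rosenthal's theorem. We also use Schauder's projection, Kaplansky's countability argument, and Klee's idea of pushing a set along a ray. What is contributed here is the choice of large sets, which lets one short argument replace both \cite{Rosenthal} and \cite{BFT}, and the explicit maps which replace \cite{LS}.

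The paper is arranged as follows. Section~\ref{sec2} treats finitely many functionals, and Section~\ref{sec3} proves the main theorem. Section~\ref{sec4} is not needed for that proof. It derives the non-metrizable version from \cite{BKL}, and it shows that a set containing an $\ell_1$-sequence itself fails the weak-AFPP. Results of \cite{BKL} are numbered as in its arXiv version.

\section{On finitely many functionals in HTVS}\label{sec2}

By a \emph{polytope} we mean the convex hull of a finite set, and we write $a^+=\max(a,0)$. The following is \cite[Theorem 2.1(i)]{BKL} in a slightly different form; a proof by the KKM principle appears in \cite{BKR}.

\begin{lem}\label{finite}
Let $C$ be a nonempty bounded convex subset of a HTVS $X$, let $f\colon C\to\overline C$, and let $F\subset X^*$ be finite and nonempty. Suppose that $\varphi\circ f$ is continuous on each polytope in $C$ for every $\varphi\in F$. Then some $x\in C$ satisfies $|\varphi(x-f(x))|<1$ for all $\varphi\in F$.
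\end{lem}

\begin{proof}
Put $q(x)=\max_{\varphi\in F}|\varphi(x)|$. Bounded subsets of $\mathbb R^F$ are totally bounded, so there are $y_1,\dots,y_m\in C$ such that each $y\in\overline C$ satisfies $q(y-y_j)<1$ for some $j$. On $P=\co\{y_1,\dots,y_m\}$ the functions $w_j(x)=(1-q(f(x)-y_j))^+$ are continuous and have positive sum. By Brouwer's theorem the self-map $x\mapsto\sum_jw_j(x)y_j/\sum_jw_j(x)$ of $P$ has a fixed point $x$. This $x$ is a convex combination of points $y_j$ with $q(y_j-f(x))<1$, so $q(x-f(x))<1$.
\end{proof}

\begin{rem}
The lemma gives all of \cite[Theorem 2.1]{BKL}. Let $Z$ be a subspace of $X^*$ and let $f$ be sequentially continuous into $\sigma(X,Z)$. Polytopes are metrizable, so the lemma applies to every finite $F\subset Z$, and $0$ lies in the $\sigma(X,Z)$-closure of $\{x-f(x):x\in C\}$. If $(\varphi_k)$ is strongly dense in $Z$, take $x_n$ corresponding to $F=\{n\varphi_1,\dots,n\varphi_n\}$. The bounded sequence $(x_n-f(x_n))$ is then $\sigma(X,Z)$-null.
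\end{rem}

\section{$\ell_1$-sequences and the weak-AFPP in metrizable LCS}\label{sec3}

Write $\ell_1^0$ for the finitely supported vectors of $\ell_1$, and $(e_n)$ for the unit vectors. The next definition is taken from \cite{BKL}.

\begin{definition}
A sequence $(x_n)$ in $X$ is an $\ell_1$-sequence if the linear map $T\colon\ell_1^0\to X$ with $Te_n=x_n$ is an isomorphism onto its range.
\end{definition}

For a bounded sequence in a LCS the map $T$ is always continuous, because $q(Ta)\le\|a\|_1\sup_nq(x_n)$ for every continuous seminorm $q$. Such a sequence is therefore an $\ell_1$-sequence if and only if $T$ has a continuous inverse on its range, that is, if and only if some continuous seminorm $p$ on $X$ satisfies
\begin{equation}\label{ell1}
p\Big(\sum_{k=1}^na_kx_k\Big)\ge\sum_{k=1}^n|a_k|\qquad(n\in\mathbb N,\ a_1,\dots,a_n\in\mathbb R).
\end{equation}

\begin{thm}[Barroso, Kalenda and Lin]\label{main}
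For a nonempty bounded closed convex subset $C$ of a metrizable LCS $X$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] All nonempty closed convex subsets of $C$ have the weak-AFPP.
\item[(2)] There is no $\ell_1$-sequence in $C$.
\end{itemize}
\end{thm}

\begin{cor}
A metrizable LCS without $\ell_1$-sequences has the weak-AFPP.
\end{cor}

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorem~\ref{main}]
Let $(x_n)$ be an $\ell_1$-sequence in $C$, with closed convex hull $D$ and closed linear span $Y$. Since $\ell_1$ is complete, $T^{-1}$ extends to a continuous linear map $S\colon Y\to\ell_1$. It sends $D$ into the closed convex set of probability vectors. Hence the continuous functions $t_n(x)=\sum_{k\ge n}(Sx)_k$ decrease pointwise to $0$ on $D$.

Let $\gamma\colon[1,\infty)\to D$ be the polygonal path given by $\gamma(n+\lambda)=(1-\lambda)x_n+\lambda x_{n+1}$ for $n\in\mathbb N$ and $0\le\lambda\le1$. Define
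\begin{equation}\label{map}
\theta(x)=1+\sum_{n=1}^\infty\big(4t_n(x)-1\big)^+,\qquad f(x)=\gamma(\theta(x)).
\end{equation}
The open sets $\{t_m<1/4\}$ cover $D$, and on the $m$th of them all terms with $n\ge m$ vanish. So $f\colon D\to D$ is well defined and continuous.

Given $x\in D$, let $n$ be the integer part of $\theta(x)$. Then $t_n(f(x))=1$. Also $t_n(x)<1/2$, since otherwise the first $n$ terms of the series would all be at least $1$, giving $\theta(x)\ge n+1$. Thus $\|S(x-f(x))\|_1>1/2$ for all $x\in D$.

If a sequence $z_k-f(z_k)$ were weakly null in $X$, it would be weakly null in $Y$ by the Hahn--Banach theorem. Its image under $S$ would then be norm null by Schur's theorem, which is impossible. So $D$ fails the weak-AFPP.
\end{proof}

For the other implication, use metrizability to fix continuous seminorms $p_1\le p_2\le\cdots$ such that every continuous seminorm is dominated by one of them. The sets
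\[
K_m=\{\varphi\in X^*:|\varphi|\le p_m\}
\]
are weak$^*$ compact and increase to $X^*$. The following lemma is the heart of the proof.

\begin{lem}\label{key}
Let $X$ be a metrizable LCS and $(y_i)_{i\in I}$ a countable family in a bounded subset of $X$ which contains no $\ell_1$-sequence. Let $\UU$ be an ultrafilter on $I$, and put $h(\varphi)=\lim_{\UU}\varphi(y_i)$ for $\varphi\in X^*$. Then there are sets $U_n\in\UU$ such that, for any choice of $i_n\in U_n$,
\[
\varphi(y_{i_n})\to h(\varphi)\quad\text{for all }\varphi\in X^*.
\]
\end{lem}

\begin{proof}
For $B\subset X^*$ and $s\in\mathbb R$ put
\[
U(B,s)=\{i\in I:\varphi(y_i)\le s\text{ for all }\varphi\in B\}.
\]
Call a subset of $X^*$ \emph{$s$-small} if it is covered by countably many sets $B$ with $U(B,s)\in\UU$. Subsets and countable unions of $s$-small sets are $s$-small, and so is the empty set.

\medskip
\noindent\textbf{Claim.} \emph{For $m\in\mathbb N$ and $r<s$, the set $E=\{\varphi\in K_m:h(\varphi)<r\}$ is $s$-small.}
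\medskip

Say \emph{large} for ``not $s$-small'', and suppose that $E$ is large. For $A\subset E$ and $i\in I$ let
\[
A_i^+=\{\varphi\in A:\varphi(y_i)>s\},\qquad A_i^-=\{\varphi\in A:\varphi(y_i)<r\}.
\]
We first show that
\begin{equation}\label{split}
A\text{ is large}\ \Longrightarrow\ \{i: A_i^+\text{ and }A_i^-\text{ are both large}\}\in\UU.
\end{equation}
Delete from $A$ all those sets $A_i^\pm$ which are $s$-small. As $I$ is countable, the remainder $B$ is large. By construction, any $A_i^\pm$ which meets $B$ is large. Now $A_i^+$ meets $B$ for all $i\in I\setminus U(B,s)$, and this set belongs to $\UU$ because $B$ is large. Next, fix any $\varphi\in B$. Since $h(\varphi)<r$, the set of $i$ with $\varphi\in A_i^-$ belongs to $\UU$ as well. This proves \eqref{split}.

By \eqref{split}, a single index $i$ splits any finitely many large subsets of $E$ into large pieces. Starting from $E$ and splitting all current pieces at each step, we obtain vectors $v_1,v_2,\dots$ from the family $(y_i)$ such that, for every $n$ and every $J\subset\{1,\dots,n\}$, the set
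\[
\{\varphi\in E:\ \varphi(v_k)>s\text{ for }k\in J,\ \ \varphi(v_k)<r\text{ for }k\in\{1,\dots,n\}\setminus J\}
\]
is large, hence nonempty. Given reals $a_1,\dots,a_n$, take $\varphi$ from this set for $J=\{k:a_k\ge0\}$, and $\psi$ from the one for $J=\{k:a_k<0\}$. Then
\[
2p_m\Big(\sum_{k=1}^na_kv_k\Big)\ge\sum_{k=1}^na_k\big(\varphi(v_k)-\psi(v_k)\big)\ge(s-r)\sum_{k=1}^n|a_k|.
\]
By \eqref{ell1}, $(v_k)$ is an $\ell_1$-sequence. This contradiction proves the claim.

Taking the union over all $m$ and all rational $r<s$, we see that $\{\varphi:h(\varphi)<s\}$ is $s$-small. For each rational $s$ cover this set by countably many sets $B$ with $U(B,s)\in\UU$. List all the resulting sets $U(B,s)$ in one sequence, and let $U_n$ be the intersection of the first $n$.

Suppose that $i_n\in U_n$ for all $n$, and let $\varphi\in X^*$. For each rational $s>h(\varphi)$ the list contains some $U(B,s)$ with $\varphi\in B$, so $\varphi(y_{i_n})\le s$ for all large $n$. Hence $\limsup_n\varphi(y_{i_n})\le h(\varphi)$. The same inequality for $-\varphi$ finishes the proof.
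\end{proof}

Applied to each nonempty closed convex subset of $C$, the next proposition gives (2)$\Rightarrow$(1) in Theorem~\ref{main}. It contains \cite[Proposition 3.7]{BKL}, where $f$ is assumed continuous from all of $C$ to the weak topology.

\begin{pro}\label{positive}
Let $C$ be a nonempty bounded convex subset of a metrizable LCS $X$, with no $\ell_1$-sequence in $C$. Let $f\colon C\to\overline C$ be weakly continuous on each polytope in $C$. Then $x_n-f(x_n)\to0$ weakly for some sequence $(x_n)$ in $C$.
\end{pro}

\begin{proof}
The set $\overline C$ contains no $\ell_1$-sequence either. Indeed, if $(y_n)$ in $\overline C$ satisfies \eqref{ell1}, and $y_n'\in C$ are chosen with $p(y_n-y'_n)\le1/2$, then $(y'_n)$ satisfies \eqref{ell1} with $2p$ in place of $p$.

For $x\in C$ consider the weak$^*$ open set
\[
W_x=\{\varphi\in X^*:|\varphi(x-f(x))|<1\}.
\]
By Lemma~\ref{finite} the Cartesian powers $(W_x)^n$, $x\in C$, cover the compact set $(K_n)^n$. Choose a finite subcover for each $n$, and let $I\subset C$ be the countable set of all points used. Then every finite subset of $X^*$ lies in $W_x$ for some $x\in I$. Consequently there is an ultrafilter $\UU$ on $I$ containing all the sets $\{x\in I:\varphi\in W_x\}$, $\varphi\in X^*$.

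The linear function $\varphi\mapsto\lim_{\UU}\varphi(x-f(x))$ is bounded by $1$ on all of $X^*$, so it is zero. Thus the families $(x)_{x\in I}$ and $(f(x))_{x\in I}$ in $\overline C$ have the same limit function $h$. Let $U_n\in\UU$ and $V_n\in\UU$ be the sets which Lemma~\ref{key} gives for these two families, and pick $x_n\in U_n\cap V_n$. For every $\varphi\in X^*$, both $\varphi(x_n)$ and $\varphi(f(x_n))$ tend to $h(\varphi)$.
\end{proof}

\section{Complements and the weak-AFPP in non-metrizable LCS}\label{sec4}

The proof of Theorem~\ref{main} is now complete. We note that Rosenthal's theorem, in the form \cite[Theorem 3.5]{BKL}, has become a consequence of the argument.

\begin{cor}\label{ros}
A bounded subset $A$ of a metrizable LCS contains no $\ell_1$-sequence if and only if every sequence in $A$ has a weakly Cauchy subsequence.
\end{cor}

\begin{proof}
Suppose that $A$ contains no $\ell_1$-sequence. Apply Lemma~\ref{key} to a sequence in $A$ and a free ultrafilter on $\mathbb N$. The sets $U_n$ are infinite, so the indices $i_n$ can be chosen increasing. Conversely, by \eqref{ell1} and the Hahn--Banach theorem, functionals take arbitrarily prescribed values $\pm1$ on an $\ell_1$-sequence. Such a sequence therefore has no weakly Cauchy subsequence.
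\end{proof}

We can now recover \cite[Theorem 4.3]{BKL}.

\begin{thm}\label{nonmetr}
Suppose that the Hausdorff LCS $(X,\tau)$ carries a metrizable locally convex topology $\rho$ with the same dual, and let $C\subset X$ be nonempty, bounded, closed and convex. Then all nonempty closed convex subsets of $C$ have the weak-AFPP in $(X,\tau)$ if and only if every sequence in $C$ has a weakly Cauchy subsequence.
\end{thm}

\begin{proof}
The two topologies have the same bounded sets and the same closed convex sets, and they agree on polytopes. By Corollary~\ref{ros}, the second condition says that $C$ contains no $\ell_1$-sequence of $(X,\rho)$. If it holds, apply Proposition~\ref{positive} in $(X,\rho)$ to the $\tau$-continuous self-maps of closed convex subsets of $C$. If it fails, construct the map \eqref{map} in $(X,\rho)$. This map is $\tau$-continuous, because $\gamma$ is $\tau$-continuous and each $t_n$ is, by the Hahn--Banach theorem, the restriction of an element of $X^*$.
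\end{proof}

Finally, a different choice of $t_n$ in \eqref{map} makes the passage to subsets in Theorem~\ref{main} unnecessary. We have not seen this stated before. The idea of turning an $\ell_1$-sequence into a Rademacher-type system by a measure on the dual ball is classical; compare \cite{Pelczynski}.

\begin{thm}\label{itself}
Let $C$ be a bounded closed convex subset of a Hausdorff LCS $X$. If $C$ contains an $\ell_1$-sequence, then $C$ fails the weak-AFPP. Hence, for metrizable $X$ and nonempty $C$, the set $C$ has the weak-AFPP if and only if it contains no $\ell_1$-sequence.
\end{thm}

\begin{proof}
Let $(x_n)$ in $C$ and $p$ satisfy \eqref{ell1}. Each $x\in X$ defines a continuous function $\hat x(\varphi)=\varphi(x)$ on the weak$^*$ compact set $K=\{\varphi\in X^*:|\varphi|\le p\}$. By the Hahn--Banach theorem, for each $\varepsilon\in\{-1,1\}^n$ there is $\varphi_\varepsilon\in K$ with $\varphi_\varepsilon(x_k)=\varepsilon_k$ for $k\le n$. Let $\mu_n$ be the average of the Dirac measures at these $2^n$ points. Then $\int\hat x_j\hat x_k\,d\mu_n=\delta_{jk}$ for $j,k\le n$. So if the Radon probability $\mu$ is a weak$^*$ cluster point of $(\mu_n)$, the sequence $(\hat x_k)$ is orthonormal in $L_2(\mu)$. By Bessel's inequality the seminorms
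\[
t_n(x)=\Big(\sum_{k\ge n}\langle\hat x,\hat x_k\rangle^2\Big)^{1/2}\le\|\hat x\|_{L_2(\mu)}\le p(x)
\]
are continuous and decrease pointwise to $0$ on all of $X$.

Formula \eqref{map} therefore defines a continuous map $f\colon C\to C$. If $n$ is the integer part of $\theta(x)$, then $t_n(x)<1/2$ as before, while $t_n(f(x))\ge1/\sqrt2$. Hence
\[
\|\hat x-\widehat{f(x)}\|_{L_2(\mu)}\ge t_n(x-f(x))>\frac1{\sqrt2}-\frac12>0\qquad(x\in C).
\]
If $z_k-f(z_k)\to0$ weakly with $z_k\in C$, the corresponding functions on $K$ are bounded by $2\sup_Cp$ and tend to $0$ pointwise. By dominated convergence they tend to $0$ in $L_2(\mu)$, a contradiction. The last assertion follows from Proposition~\ref{positive}.
\end{proof}

\begin{rem}
Metrizability entered the proof of Theorem~\ref{main} only through the covering of $X^*$ by the countably many equicontinuous sets $K_m$. It cannot simply be omitted: by \cite[Example 4.2]{BKL}, the space $\ell_1$ with its weak topology has no $\ell_1$-sequence and fails the weak-AFPP.
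\end{rem}

\begin{thebibliography}{99}

\bibitem{Barroso} C. S. Barroso, \emph{The approximate fixed point property in Hausdorff topological vector spaces and applications}, Discrete Contin. Dyn. Syst. \textbf{25} (2009), 467--479.

\bibitem{BKL} C. S. Barroso, O. F. K. Kalenda and P.-K. Lin, \emph{On the approximate fixed point property in abstract spaces}, Math. Z. \textbf{271} (2012), 1271--1285; arXiv:1101.5274.

\bibitem{BKR} C. S. Barroso, O. F. K. Kalenda and M. P. Rebou\c cas, \emph{Optimal approximate fixed point results in locally convex spaces}, arXiv:1206.3544.

\bibitem{BL} C. S. Barroso and P.-K. Lin, \emph{On the weak approximate fixed point property}, J. Math. Anal. Appl. \textbf{365} (2010), 171--175.

\bibitem{BFT} J. Bourgain, D. H. Fremlin and M. Talagrand, \emph{Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. \textbf{100} (1978), 845--886.

\bibitem{Gasparis} I. Gasparis, \emph{A proof of Rosenthal's $\ell_1$-theorem}, arXiv:1403.1163.

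\bibitem{Kalenda} O. F. K. Kalenda, \emph{Spaces not containing $\ell_1$ have weak approximate fixed point property}, J. Math. Anal. Appl. \textbf{373} (2011), 134--137; arXiv:1005.1218.

\bibitem{Klee} V. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{LS} P.-K. Lin and Y. Sternfeld, \emph{Convex sets with the Lipschitz fixed point property are compact}, Proc. Amer. Math. Soc. \textbf{93} (1985), 633--639.

\bibitem{OR} E. Odell and H. P. Rosenthal, \emph{A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. \textbf{20} (1975), 375--384.

\bibitem{Pelczynski} A. Pe\l czy\'nski, \emph{On Banach spaces containing $L_1(\mu)$}, Studia Math. \textbf{30} (1968), 231--246.

\bibitem{Pol} R. Pol, \emph{Note on pointwise convergence of sequences of analytic sets}, Mathematika \textbf{36} (1989), 290--300.

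\bibitem{Rosenthal} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem{Ruess} W. M. Ruess, \emph{Locally convex spaces not containing $\ell^1$}, Funct. Approx. Comment. Math. \textbf{50} (2014), 351--358.

\bibitem{Simon} P. Simon, \emph{Rosenthal compacta and NIP formulas}, Fund. Math. \textbf{231} (2015), 81--92; arXiv:1407.5761.

\end{thebibliography}

\end{document}
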